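\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}{}}

\title{Mixed Hodge-index type theorems on the largest convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiao proved a mixed Hodge index theorem for $\omega^{n-m}\cdot\alpha_1\cdots\alpha_{m-2}$ when the classes $\alpha_j$ are $m$-positive. We show that the last of the $m$ inequalities describing $m$-positivity can be deleted, and that the one before it need not be strict. The resulting cone is optimal: on a torus, it is the largest convex cone containing the K\"ahler cone on which the hard Lefschetz property holds. We determine the largest such cone in every bidegree, and prove the mixed Hodge-Riemann relations on it for all compact K\"ahler manifolds. Powers of a single class in the interior of these cones were treated recently by E.~Li.
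\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hodge index theorem for $m$-positive classes}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. The symbol $\omega$ stands both for a fixed K\"ahler metric and for its class. A real $(1,1)$-class is \emph{$m$-positive} if it contains a smooth form $\widehat\alpha$ with $\omega^{n-k}\wedge\widehat\alpha^k>0$ for $1\leq k\leq m$. Xiao \cite[Theorem A]{Xia18} proved that if $\alpha_1,\dots,\alpha_{m-1}$ are $m$-positive, then
\[
\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_{m-2}
\]
satisfies the Hodge index theorem, the primitive space being defined by $\Omega\cdot\alpha_{m-1}$. For $m=n$ this is the bidegree $(1,1)$ part of the mixed Hodge-Riemann relations \cite{Tim98,DN06,Cat08}.

The theorem has since been extended in several ways. Zhang \cite{Zha20} allowed each factor to lie in the G{\aa}rding cone of the product of the preceding ones. Higher bidegrees were treated for semipositive forms by Xiao \cite{Xia21}, and by Hu and Xiao \cite{HX22}, who found the sharp condition on the ranks. Li \cite[\S\S1.1--1.2]{Li26} proved the mixed Hodge-Riemann relations in all bidegrees for $m$-positive classes, and for sequences like Zhang's, without semipositivity.

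Li also went outside the G{\aa}rding cone \cite[\S1.3]{Li26}. He proved the Hodge-Riemann relations on $H^{p,q}$ for $\omega^{n-m}\cdot\alpha^{m-p-q}$, with primitive classes defined by $\omega$, when $\widehat\alpha$ is $(m-k)$-positive on every tangent subspace of codimension $k=\max(p,q)$. For $k=1$ this is the subsolution condition for the complex Hessian equation \cite{Sze18}. This result concerns powers of one class. The usual passage to mixed products, by G{\aa}rding's inequality or by Cattani's theorem \cite{Cat08}, is not available here, because $\omega^{n-m}\cdot\alpha^m$ may be negative.

\subsection{The main result}
We prove the mixed theorem on these larger cones, extend it to their boundary, and show that one can go no further.

For a real $(k,k)$-form $\Theta$, we write $\Theta>0$ (resp.\ $\Theta\geq0$) if its restriction to every complex $k$-plane is positive (resp.\ nonnegative). A form $\widehat\alpha$ is $m$-positive if and only if $\omega^{n-m}\wedge\widehat\alpha^k>0$ for $1\leq k\leq m$ (Lemma \ref{lem cones}). Our first result should be read against this description.

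\begin{thrmx}\label{thrm A}
Let $2\leq m\leq n$, and let $\alpha_1,\dots,\alpha_{m-2}\in H^{1,1}(X,\R)$ have smooth representatives satisfying
\begin{equation}\label{eq hyp}
\omega^{n-m}\wedge\widehat\alpha_j^{\,k}>0\quad(1\leq k\leq m-2),
\qquad
\omega^{n-m}\wedge\widehat\alpha_j^{\,m-1}\geq0 .
\end{equation}
Put $\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_{m-2}$. Let $\eta\in H^{1,1}(X,\R)$ satisfy $\Omega\cdot\eta^2>0$; every K\"ahler class does. Let $P^{1,1}$ be the kernel of $\Omega\cdot\eta$ on $H^{1,1}(X,\C)$. Then:
\begin{itemize}
\item The form $(\beta,\gamma)\mapsto\Omega\cdot\beta\cdot\overline\gamma$ is negative definite on $P^{1,1}$.
\item $H^{1,1}(X,\C)=P^{1,1}\oplus\C\eta$.
\item $\Omega:H^{1,1}(X,\C)\to H^{n-1,n-1}(X,\C)$ is an isomorphism.
\end{itemize}
\end{thrmx}

If $\alpha_1,\dots,\alpha_{m-1}$ are $m$-positive, then $\Omega\cdot\alpha_{m-1}^2>0$ by G{\aa}rding's inequality, and the choice $\eta=\alpha_{m-1}$ gives Xiao's theorem.

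\begin{exmple}
Let $3\leq m<n$, let $\theta_j$ be the pull-back of a K\"ahler form under a holomorphic map from $X$ to a curve, and put $\widehat\alpha_j=\omega-\theta_j$. This form is $m$-positive when $\operatorname{tr}_\omega\theta_j<\frac nm$, whereas \eqref{eq hyp} means $\operatorname{tr}_\omega\theta_j\leq\frac{n-1}{m-1}$. If the trace exceeds $\frac nm$ everywhere, then $\omega^{n-m}\cdot\alpha_j^m<0$, so $\alpha_j$ is not even a limit of $m$-positive classes.
\end{exmple}

Our proof of Theorem \ref{thrm A} passes through higher bidegrees. For $e+k\leq n$, define cones of real $(1,1)$-forms by
\begin{align*}
\cC^e_k&=\{\widehat\alpha\mid\omega^e\wedge\widehat\alpha^i>0\ \text{ for }1\leq i\leq k\},\\
\bC^e_k&=\{\widehat\alpha\mid\omega^e\wedge\widehat\alpha^i\geq0\ \text{ for }1\leq i\leq k\},
\end{align*}
and put
\[
\cC^e_{r,l}=\cC^e_r\cap\bC^e_{r+l}.
\]
A class is said to lie in one of these cones if it has a smooth representative that does. Thus \eqref{eq hyp} reads $\alpha_j\in\cC^{n-m}_{m-2,1}$. Set $c_{p,q}=(\sqrt{-1})^{q-p}(-1)^{(p+q)(p+q+1)/2}$.

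\begin{thrmx}\label{thrm B}
Let $e,r,s,p,q$ be nonnegative integers with sum $n$, and let $l=\min(p,q)$. Let $\alpha_1,\dots,\alpha_r$ be classes in $\cC^e_{r,l}$. Let $\eta_1,\dots,\eta_s$ be classes with smooth semipositive representatives such that, at every point,
\begin{equation}\label{eq rank}
\rank\sum_{i\in I}\widehat\eta_i\geq|I|+p+q\qquad\text{for all nonempty }I\subset\{1,\dots,s\}.
\end{equation}
Put $\Omega=\omega^e\cdot\alpha_1\cdots\alpha_r\cdot\eta_1\cdots\eta_s$. Let $\eta$ be a K\"ahler class, and let $P^{p,q}$ be the kernel of $\Omega\cdot\eta$ on $H^{p,q}(X,\C)$. Then:
\begin{itemize}
\item The form $Q(\Phi,\Psi)=c_{p,q}\,\Omega\cdot\Phi\cdot\overline\Psi$ is positive definite on $P^{p,q}$.
\item $H^{p,q}(X,\C)=P^{p,q}\oplus\eta\cdot H^{p-1,q-1}(X,\C)$, and the sum is $Q$-orthogonal.
\item $\Omega:H^{p,q}(X,\C)\to H^{n-q,n-p}(X,\C)$ is an isomorphism.
\end{itemize}
If $l\geq1$ and all the $\alpha_j$ lie in $\cC^e_{r+2,l-1}$, then $\eta$ may be any class in $\cC^e_{r+2,l-1}$.
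\end{thrmx}

The hypothesis on the $\alpha_j$ does not become stronger as $s$ or $\max(p,q)$ grows. It is also the best possible. We say that $\Omega$ \emph{satisfies HL} if the third conclusion above holds.

\begin{thrmx}\label{thrm C}
Let $X$ be a compact complex torus with a flat metric $\omega$, and let $e,r,s,p,q,l$ be as in Theorem \ref{thrm B}, with $r\geq1$.
\begin{enumerate}
\item The class $\omega^e\cdot(\alpha+\gamma)^r\cdot\eta^s$ satisfies HL for all K\"ahler classes $\gamma,\eta$ if and only if $\alpha\in\bC^e_{r+l}$.
\item Let $s=0$. Then $\cC^e_{r,l}$ is the largest convex cone containing the K\"ahler cone on which $\omega^e\cdot\alpha^r$ satisfies HL.
\item Let $l\geq1$, let $\alpha_1,\dots,\alpha_r\in\bC^e_{r+l}$, and let $\eta_1,\dots,\eta_s$ be semipositive. Then $\omega^e\cdot\alpha_1\cdots\alpha_r\cdot\eta_1\cdots\eta_s$ satisfies HL if and only if, for every $k\geq1$, any $k$ semipositive factors have a sum of rank at least $k+p+q$.
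\end{enumerate}
\end{thrmx}

Here ranks refer to constant representatives. By (2), for $m\geq3$ the cone \eqref{eq hyp} in Theorem \ref{thrm A} cannot be replaced by a larger convex cone.

\begin{rmk}
The open cone $\cC^{n-m}_{m-k}$ is Li's cone of weakly $(m,k)$-positive forms. His theorem on these forms is the case of Theorem \ref{thrm B} in which $s=0$, $\eta=\omega$ and $\alpha_1=\dots=\alpha_r\in\cC^e_{r+l}$. The case $r=0$ is due to Hu and Xiao \cite{HX22}. What is new is the freedom to take different $\alpha_j$, the non-strict inequalities, the combination with the factors $\eta_i$, and the converse in Theorem \ref{thrm C}.
\end{rmk}

Theorem \ref{thrm A} also extends the log-concavity theorem \cite[Theorem B]{Xia18}.

\begin{corx}\label{cor D}
Let $\alpha,\beta$ be classes satisfying \eqref{eq hyp}, and put $a_k=\omega^{n-m}\cdot\alpha^k\cdot\beta^{m-k}$. If $1\leq k\leq m-1$ and one of $a_{k-1},a_{k+1}$ is positive, then $a_k^2\geq a_{k-1}a_{k+1}$, with equality if and only if $\alpha,\beta$ are linearly dependent.
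\end{corx}

The proof has two new ingredients. The first is an identity attached to the largest eigenvalue of $\widehat\alpha$, which settles powers of one form, including the boundary case (Proposition \ref{prop power}). The second is a principle that passes from powers to mixed products without asking the forms to be polarizations in low degrees (Proposition \ref{prop mix}). Section \ref{sec prel} collects facts on cones and signatures. Section \ref{sec proof} contains the proofs, and an example showing that \eqref{eq hyp} cannot be replaced by its cohomological counterpart.

\section{Preliminaries}\label{sec prel}

We work with constant forms on $\C^n$, write $\Lambda^{p,q}$ for those of type $(p,q)$, and omit hats and most wedge signs. The coefficient of a top degree form with respect to $\omega^n/n!$ is denoted by $\int$.

\subsection{Positive cones}
For a subspace $W\subset\C^n$, let $\Gamma_k(W)$ be the cone of forms on $W$ that are $k$-positive with respect to $\omega|_W$. We use two consequences of G{\aa}rding's theory \cite{Gar59}; for the second, see also \cite[Lemma 2.1]{Xia21}.
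\begin{itemize}
\item $\Gamma_k(W)$ is an open convex cone containing the K\"ahler forms, and $\omega^{\dim W-k}\alpha^k$ vanishes for $\alpha$ on its boundary.
\item Restriction to a hyperplane $H\subset W$ maps $\Gamma_k(W)$ into $\Gamma_{k-1}(H)$.
\end{itemize}

Given a real $(1,1)$-form $\alpha$, choose coordinates in which
\[
\omega=\sum x_i,\qquad\alpha=\sum\lambda_ix_i,\qquad x_i=\sqrt{-1}\,dz_i\wedge d\bar z_i .
\]
Let $\sigma_i$ be the $i$-th elementary symmetric polynomial, $\lambda_Y=(\lambda_a)_{a\in Y}$ and $x_Y=\prod_{a\in Y}x_a$. Then
\begin{equation}\label{eq diag}
\omega^e\alpha^i=e!\,i!\sum_{|Y|=e+i}\sigma_i(\lambda_Y)\,x_Y .
\end{equation}
This form is $>0$ (resp.\ $\geq0$) exactly when all its coefficients are, and this property survives multiplication by $\omega$. Hence $\cC^e_k\subset\cC^{e+1}_k$ and $\bC^e_k\subset\bC^{e+1}_k$ when $e+k<n$. Both cones are preserved by restriction to subspaces of dimension at least $e+k$.

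\begin{lem}\label{lem cones}
A form $\alpha$ lies in $\cC^e_k$ if and only if $\alpha|_W\in\Gamma_k(W)$ for every $W$ of dimension $e+k$. The set $\cC^e_k$ is an open convex cone containing the K\"ahler forms, and $\bC^e_k$ is its closure. In particular, $\cC^e_{r,l}$ is convex.
\end{lem}

\begin{proof}
If $\alpha\in\cC^e_k$, then $\omega^{e+k-i}\alpha^i>0$ for $i\leq k$, so $\alpha|_W\in\Gamma_k(W)$. For the converse, place a given $(e+i)$-plane inside some $W$ and restrict $k-i$ times to a hyperplane. Convexity follows, and openness is clear from \eqref{eq diag}. Finally, $\bC^e_k$ is closed, and for $\alpha\in\bC^e_k$ and $\varepsilon>0$ the binomial formula gives $\alpha+\varepsilon\omega\in\cC^e_k$.
\end{proof}

\begin{lem}\label{lem dichotomy}
Let $k\geq2$ and $\alpha\in\bC^e_k\setminus\cC^e_{k-1}$. Then $\alpha$ is semipositive and $\alpha\notin\cC^e_1$.
\end{lem}

\begin{proof}
Take the least $i\geq1$ such that $\sigma_i(\lambda_Y)=0$ for some $Y$ with $|Y|=e+i$. Then $i\leq k-1$, and $\sigma_{i-1}(\lambda_Y)>0$ by minimality. Newton's inequality gives $\sigma_{i+1}(\lambda_Y)\leq0$. On the other hand, for $a\notin Y$ we have $\sigma_{i+1}(\lambda_Y)=\sigma_{i+1}(\lambda_{Y\cup\{a\}})\geq0$. So the coefficients of $t^e$ and $t^{e-1}$ in $f(t)=\prod_{a\in Y}(t+\lambda_a)$ both vanish.

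A multiple root of the derivative of a real-rooted polynomial is a root of the polynomial itself. It follows that $f$ vanishes at $0$ to order at least $e+1$. Thus $\alpha$ has $e+1$ zero eigenvalues, and $\alpha\notin\cC^e_1$. Since any $e+1$ eigenvalues have a nonnegative sum, $\alpha\geq0$.
\end{proof}

\subsection{Signatures}
A real form $\Omega$ of type $(n-p-q,n-p-q)$ defines a Hermitian form
\[
Q_\Omega(\Phi,\Psi)=c_{p,q}\int\Omega\,\Phi\,\overline\Psi
\]
on $\Lambda^{p,q}$. It is nondegenerate if and only if $\Omega$ is injective on $\Lambda^{p,q}$. For a real $(1,1)$-form $\eta$ and $\Phi,\Psi\in\Lambda^{p-1,q-1}$,
\begin{equation}\label{eq flip}
Q_\Omega(\eta\Phi,\eta\Psi)=-Q_{\Omega\eta^2}(\Phi,\Psi).
\end{equation}
Let $N_+^{p,q}$ and $N_-^{p,q}$ be the positive and negative indices of $Q_{\omega^{n-p-q}}$. The classical Hodge-Riemann relations say that this form is positive definite on the orthogonal complement of $\omega\Lambda^{p-1,q-1}$. Therefore $N_-^{p,q}=N_+^{p-1,q-1}$.

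\begin{defn}
We call $\Omega$ \emph{standard in bidegree $(p,q)$} if $Q_\Omega$ is nondegenerate with negative index $N_-^{p,q}$. The condition is void if $p$ or $q$ is negative.
\end{defn}

If all members of a connected family are injective on $\Lambda^{p,q}$ and one is standard, then all are standard.

\begin{lem}\label{lem pair}
Let $\eta$ be any real $(1,1)$-form. If $\Omega$ is standard in bidegree $(p,q)$ and $\Omega\eta^2$ is standard in bidegree $(p-1,q-1)$, then $Q_\Omega$ is positive definite on the kernel of $\Omega\eta$ in $\Lambda^{p,q}$.
\end{lem}

\begin{proof}
By \eqref{eq flip}, the subspace $\eta\Lambda^{p-1,q-1}$ is nondegenerate for $Q_\Omega$, with negative index $N_+^{p-1,q-1}=N_-^{p,q}$. Its orthogonal complement is therefore positive definite, and this complement is the kernel of $\Omega\eta$.
\end{proof}

\subsection{Diagonal forms}
For $S\subset\{1,\dots,n\}$, let $A(S)=\bigoplus_jA_j(S)$ be the real algebra generated by the $x_i$ with $i\in S$. It is an algebra of forms on the coordinate subspace $\C^S$, and we restrict forms to it by setting the other $x_i$ equal to zero. Let $\int_S$ denote the coefficient of $x_S$. We call the elements of $A(\{1,\dots,n\})$ \emph{diagonal}.

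\begin{lem}\label{lem blocks}
A diagonal form $\Omega$ of type $(n-p-q,n-p-q)$ is injective on $\Lambda^{p,q}$ if and only if the quadratic form
\begin{equation}\label{eq block}
\Phi\longmapsto(-1)^j\int_S\Omega\,\Phi^2,\qquad\Phi\in A_j(S),
\end{equation}
is nondegenerate whenever $0\leq j\leq\min(p,q)$ and $|S|=n-p-q+2j$.
\end{lem}

\begin{proof}
The space $\Lambda^{p,q}$ is the direct sum of the spaces $dz_I\wedge d\bar z_J\wedge A_j(S)\otimes\C$, where $I,J,S$ partition $\{1,\dots,n\}$, $|I|=p-j$ and $|J|=q-j$. On each summand $\Omega$ acts through its restriction to $A(S)$, and the images of the summands are independent. It remains to note that $\int_S$ is a perfect pairing on $A(S)$.
\end{proof}

Since $c_{j,j}=(-1)^j$, the form \eqref{eq block} is the restriction to $A_j(S)$ of the form $Q_\Omega$ on $\C^S$.

\section{Hodge-index type theorems}\label{sec proof}

\subsection{Powers of a single form}
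For $\alpha$ in the open cone $\cC^e_{r+l}$, the next proposition is due to Li \cite[\S1.3]{Li26}, whose proof evaluates a determinant by means of Schur polynomials and a Jacobi integral. We give a different proof, which also covers the boundary.

\begin{prop}\label{prop power}
Let $e+r+p+q=n$, $l=\min(p,q)$ and $\alpha\in\cC^e_{r,l}$. Then $\Omega=\omega^e\alpha^r$ is standard in bidegree $(p,q)$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $r=0$ is classical, so let $r\geq1$. As $\cC^e_{r,l}$ is convex and contains $\omega$, it suffices to prove that $\Omega$ is injective. Diagonalize $\alpha$ and apply Lemma \ref{lem blocks}. The sets $S$ with $|S|<n$ are covered by induction, and the case $j=0$ by the hypothesis $\Omega>0$. So we may assume that $p=q=j\geq1$, and we must show that a diagonal $(j,j)$-form $\Phi$ with $\Omega\Phi=0$ vanishes.

Let $c=\lambda_1$ be the largest eigenvalue. It is positive, since $\alpha\in\cC^e_1$. Put $H=\{2,\dots,n\}$, $H_k=H\setminus\{k\}$ and
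\[
\Omega_\omega=e\,\omega^{e-1}\alpha^r,\qquad\Omega_\alpha=r\,\omega^e\alpha^{r-1},
\]
so that $\omega\Omega_\omega=e\Omega$ and $\alpha\Omega_\alpha=r\Omega$.

\smallskip
\emph{Step 1: an identity.}
Write $\Phi=\phi+x_1u$ with $\phi\in A_j(H)$ and $u\in A_{j-1}(H)$. The equation $\Omega\Phi=0$ becomes
\begin{equation}\label{eq kernel}
\Omega\phi=0,\qquad\Omega u+(\Omega_\omega+c\,\Omega_\alpha)\phi=0\qquad\text{in }A(H).
\end{equation}
For $k\in H$, let $\partial_k\phi\in A_{j-1}(H_k)$ be the coefficient of $x_k$ in $\phi$. Taking the coefficient of $x_k$ in $\Omega\phi=0$ gives
\begin{equation}\label{eq kernel k}
\Omega\,\partial_k\phi+(\Omega_\omega+\lambda_k\Omega_\alpha)\phi=0\qquad\text{in }A(H_k).
\end{equation}
We have $|H_k|=e+r+2(j-1)$. By induction, $\Omega$ maps $A_{j-1}(H_k)$ bijectively onto $A_{e+r+j-1}(H_k)$. Define $U_k\in A_{j-1}(H_k)$ by
\[
\Omega U_k=-\Omega_\omega\phi\qquad\text{in }A(H_k).
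\]
Eliminating $\Omega_\alpha\phi$ between \eqref{eq kernel} and \eqref{eq kernel k}, and cancelling $\Omega$, we get
\begin{equation}\label{eq U}
(c-\lambda_k)U_k=c\,\partial_k\phi-\lambda_ku\qquad\text{in }A(H_k).
\end{equation}
Since $\sum_kx_k\partial_k\phi=j\phi$, it follows that
\begin{align*}
\sum_{k\in H}(c-\lambda_k)\int_{H_k}\Omega U_k^2
&=-\sum_{k\in H}\int_H\Omega_\omega\phi\cdot x_k(c\,\partial_k\phi-\lambda_ku)\\
&=\int_H(\Omega u+c\,\Omega_\alpha\phi)(jc\,\phi-\alpha u).
\end{align*}
Both terms containing $u\phi$ are multiples of $\Omega\phi$, hence zero. We obtain
\begin{equation}\label{eq identity}
\begin{split}
\sum_{k\in H}(c-\lambda_k)(-1)^{j-1}\int_{H_k}\Omega U_k^2
&+jc^2(-1)^j\int_H\Omega_\alpha\phi^2\\
&+(-1)^{j-1}\int_H\Omega\alpha\,u^2=0 .
\end{split}
\end{equation}
The three elements squared in \eqref{eq identity} are primitive, in the following sense:
\begin{equation}\label{eq prim}
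\Omega\,\omega\,U_k=0\ \text{ in }A(H_k),\qquad
\Omega_\alpha\,\alpha\,\phi=0\ \text{ and }\ \Omega\alpha\,\omega\,u=0\ \text{ in }A(H).
\end{equation}
Indeed, these products equal $-e\Omega\phi$, $r\Omega\phi$ and $-(e\alpha+rc\,\omega)\Omega\phi$.

\smallskip
\emph{Step 2: the signs.}
By induction, $\Omega$ and $\Omega\omega^2$ are standard on $\C^{H_k}$ in bidegrees $(j-1,j-1)$ and $(j-2,j-2)$. By Lemma \ref{lem pair} and \eqref{eq prim},
\begin{equation}\label{eq U pos}
(-1)^{j-1}\int_{H_k}\Omega U_k^2\geq0,\quad\text{with equality only if }U_k=0 .
\end{equation}
As $c\geq\lambda_k$, the sum over $k$ in \eqref{eq identity} is nonnegative. By induction again, $\Omega_\alpha$ is standard on $\C^H$ in bidegree $(j,j)$.

Suppose that $j\geq2$, or that $j=1$ and $\int_H\Omega\alpha>0$. Then $\Omega\alpha$ and $\Omega\alpha\omega^2$ are standard on $\C^H$ in bidegrees $(j-1,j-1)$ and $(j-2,j-2)$. For $j=1$ this is the assumption. For $j\geq2$ it follows by induction, since Lemma \ref{lem dichotomy} gives $\alpha\in\cC^e_{r+1,j-1}$. By Lemma \ref{lem pair} and \eqref{eq prim}, the last two terms of \eqref{eq identity} are nonnegative, and they vanish only if $\phi=0$ and $u=0$ respectively. Hence $\Phi=0$.

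\smallskip
\emph{Step 3: the remaining case.}
Let $j=1$ and $\int_H\Omega\alpha=0$. Then some $\lambda_k$ is negative. Otherwise, as $\alpha\in\cC^e_1$ has at most $e$ zero eigenvalues and $|H|=e+r+1$, we would have $\sigma_{r+1}(\lambda_H)>0$.

The form $b(\psi,\psi')=\int_H\Omega_\alpha\psi\psi'$ on the real $(1,1)$-forms of $\C^H$ is nondegenerate with exactly one positive eigenvalue. The restriction of $\alpha$ is a nonzero isotropic vector, orthogonal to $\phi$. Thus $b(\phi,\phi)\leq0$, with equality only if $\phi=t\alpha$ in $A(H)$ for some $t\in\R$.

The last term of \eqref{eq identity} is now zero. So \eqref{eq identity} and \eqref{eq U pos} give $\phi=t\alpha$, and $U_k=0$ for an index $k$ with $\lambda_k<0$. By \eqref{eq U}, $u=ct$. Restricted to $A(H_k)$, the second equation in \eqref{eq kernel} then reads $(r+1)ct\,\Omega=0$. Since $\int_{H_k}\Omega>0$, we get $t=0$, and $\Phi=0$.
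\end{proof}

\subsection{Proof of the main result}
The passage to mixed products rests on the following principle.

\begin{prop}\label{prop mix}
Let $r\geq2$, let $\Theta$ be a real $(e,e)$-form with $e+r+p+q=n$, and let $K$ be a convex set of real $(1,1)$-forms. Assume that for all $\alpha,\alpha_1,\dots,\alpha_r\in K$:
\begin{enumerate}
\item[(a)] $\Theta\alpha^r$ is standard in bidegree $(p,q)$;
\item[(b)] $\Theta\alpha_1\cdots\alpha_{r-2}$ is standard in bidegree $(p+1,q+1)$;
\item[(c)] $\Theta\alpha_1\cdots\alpha_r\,\omega^2$ is standard in bidegree $(p-1,q-1)$.
\end{enumerate}
Then $\Theta\alpha_1\cdots\alpha_r$ is standard in bidegree $(p,q)$ for all $\alpha_1,\dots,\alpha_r\in K$.
\end{prop}

\begin{proof}
Passing to the convex hull of $r$ given points, we may assume that $K$ is compact. To each tuple in $K^r$ we attach the Hermitian form $Q_{\Theta\alpha_1\cdots\alpha_r}$. By (a) and connectedness, it suffices to show that none of these forms is degenerate. Suppose the contrary.

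Fix $\alpha_0\in K$. The compact convex sets $K_t=(1-t)\alpha_0+tK$ increase with $t\in[0,1]$. There is a least $t$ for which $K_t^r$ contains a degenerate tuple, and $t>0$ by (a). Replace $K$ by this $K_t$. Every tuple in $K^r$ is now a limit of standard tuples, so its negative index is at most $N_-^{p,q}$. By (c) and \eqref{eq flip}, the index is at least $N_+^{p-1,q-1}=N_-^{p,q}$. Thus
\begin{equation}\label{eq index}
\text{every tuple in $K^r$ has negative index exactly }N_-^{p,q}.
\end{equation}

Let $\Omega'$ be the product of $\Theta$ and $r-2$ elements of $K$, and let $\alpha,\beta\in K$. We claim:
\[
\text{if $Q_{\Omega'\alpha\beta}$ is degenerate, then so is $Q_{\Omega'\beta^2}$.}
\]
Let $0\neq\Phi\in\Lambda^{p,q}$ satisfy $\Omega'\alpha\beta\Phi=0$, and suppose that $Q_{\Omega'\beta^2}$ is nondegenerate. By \eqref{eq index}, $\Omega'\beta^2$ is standard. By (b) and Lemma \ref{lem pair}, $Q_{\Omega'}$ is positive definite on the kernel of $\Omega'\beta$ in $\Lambda^{p+1,q+1}$. This kernel contains $\alpha\Phi$, which is nonzero by (a). Hence
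\[
Q_{\Omega'\alpha^2}(\Phi,\Phi)=-Q_{\Omega'}(\alpha\Phi,\alpha\Phi)=:-\delta<0 .
\]
Choose a subspace $E$ of dimension $N_-^{p,q}$ on which $Q_{\Omega'\alpha\beta}$ is negative definite. It does not contain $\Phi$. Replace $\beta$ by $(1-\varepsilon)\beta+\varepsilon\alpha\in K$. Since $\Phi$ lies in the radical of $Q_{\Omega'\alpha\beta}$, the form of the new tuple has on $E\oplus\C\Phi$ the matrix
\[
\begin{pmatrix}Q_{\Omega'\alpha\beta}|_E+O(\varepsilon)&O(\varepsilon)\\ O(\varepsilon)&-\varepsilon\delta\end{pmatrix}.
\]
For small $\varepsilon>0$ this is negative definite, which contradicts \eqref{eq index}. The claim is proved.

Starting from a degenerate tuple $(\alpha_1,\dots,\alpha_r)$, the claim lets us replace $\alpha_1,\dots,\alpha_{r-1}$ by $\alpha_r$, one after another. So $Q_{\Theta\alpha_r^r}$ is degenerate, contrary to (a).
\end{proof}

We can now prove the linear version of Theorem \ref{thrm B}.

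\begin{thrm}\label{thrm linear}
Let $e+r+s+p+q=n$ and $l=\min(p,q)$. Let $\alpha_1,\dots,\alpha_r\in\cC^e_{r,l}$, and let $\eta_1,\dots,\eta_s$ be semipositive forms satisfying \eqref{eq rank}. Then $\Omega=\omega^e\alpha_1\cdots\alpha_r\eta_1\cdots\eta_s$ is standard in bidegree $(p,q)$.
\end{thrm}

\begin{proof}
First let $s=0$. For fixed $n$ we use induction on $r+l$. The case $r\leq1$ is Proposition \ref{prop power}. For $r\geq2$, apply Proposition \ref{prop mix} with $\Theta=\omega^e$ and $K=\cC^e_{r,l}$. Condition (a) is Proposition \ref{prop power}. Conditions (b) and (c) hold by induction, because
\[
\cC^e_{r,l}\subset\cC^e_{r-2,l+1},\qquad\text{and}\qquad\cC^e_{r,l}\subset\cC^{e+2}_{r,l-1}\ \text{ if }l\geq1 .
\]

For general $s$ we use induction on $n$, following the hyperplane argument of Timorin \cite{Tim98} as refined by Hu and Xiao \cite{HX22}. Let $s\geq1$. Moving each $\eta_i$ linearly to $\omega$ preserves \eqref{eq rank}, and ends at $\omega^{e+s}\alpha_1\cdots\alpha_r$, which is standard by the first part. So it suffices to prove that $\Omega\Phi=0$, with $\Phi\in\Lambda^{p,q}$, implies $\Phi=0$.

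Write $\Omega=\Omega'\eta_s$. Let $E_I\subset\Lambda^{1,0}$ be the annihilator of the kernel of $\eta_I=\sum_{i\in I}\eta_i$, and put $E=E_{\{s\}}$. Call a nonzero $\xi\in E$ \emph{general} if it lies in no $E_I$ other than those containing $E$. Such $\xi$ are dense in $E$.

Fix a general $\xi$ and let $H=\ker\xi$. On restriction to $H$, the rank of $\eta_I$ drops by one if $E\subset E_I$, and is unchanged otherwise. If $s\notin I$ and $E\subset E_I$, then $\rank\eta_I=\rank\eta_{I\cup\{s\}}\geq|I|+1+p+q$. Hence, on $H$, the list $\eta_1,\dots,\eta_{s-1}$ satisfies \eqref{eq rank} for the bidegree $(p,q)$. Since no rank drops by more than one, the list $\eta_1,\dots,\eta_{s-1},\eta_s,\eta_s$ satisfies it for the bidegree $(p-1,q-1)$. By induction and Lemma \ref{lem pair},
\[
h(\xi):=c_{p,q}\int\Omega'\,\Phi\,\overline\Phi\wedge\sqrt{-1}\,\xi\wedge\bar\xi\geq0,
\]
with equality only if $\Phi|_H=0$.

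By density, $h$ is a semipositive Hermitian form on $E$. There is a basis $(\xi_a)$ of $E$ with $\eta_s=\sum_a\sqrt{-1}\,\xi_a\wedge\bar\xi_a$, and $\sum_ah(\xi_a)=Q_\Omega(\Phi,\Phi)=0$. So $h=0$. It follows that $\xi\wedge\bar\xi\wedge\Phi=0$ for general $\xi$, hence for all $\xi\in E$. Extend $(\xi_a)$ to a basis of $\Lambda^{1,0}$. Every monomial of $\Phi$ must contain $\xi_a$ or $\bar\xi_a$ for each $a\leq\dim E$. Since $\dim E>p+q$, we conclude that $\Phi=0$.
\end{proof}

The step from forms to cohomology is due to Dinh and Nguy\^en \cite{DN06,DN13}. We include a proof along their lines, in the form that we need.

\begin{lem}\label{lem global}
Let $\widehat\Omega$ and $\widehat\eta$ be smooth closed real forms on $X$ that satisfy the hypotheses of Lemma \ref{lem pair} at every point, and let $\Omega,\eta$ be their classes. Then $Q$ is positive definite on the kernel of $\Omega\cdot\eta$ in $H^{p,q}(X,\C)$, and $\Omega$ satisfies HL.
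\end{lem}

\begin{proof}
Let $L$ be multiplication by $\widehat\Omega\wedge\widehat\eta$ on $(p,q)$-forms. It is pointwise surjective, so its kernel is a subbundle $\mathcal P$, and $Q_{\widehat\Omega}$ is positive definite on $\mathcal P$ by Lemma \ref{lem pair}. For the first assertion it suffices to represent each primitive class by a smooth closed section of $\mathcal P$. If $pq=0$, then $L=0$ and there is nothing to do. Assume $p,q\geq1$.

A closed $(p,q)$-current killed by $L$ is smooth, because $d$ has injective symbol on $\mathcal P$. Indeed, let $v\in\mathcal P_x$ satisfy $(\xi+\bar\xi)\wedge v=0$ for a nonzero $(1,0)$-covector $\xi$. Then $v$ is divisible by $\xi\wedge\bar\xi$, so $v\wedge\bar v=0$, and hence $v=0$.

By compactness, $|v|^2\leq C_1Q_{\widehat\Omega}(v,v)+C_2|Lv|^2$ pointwise, for some constants $C_1,C_2>0$. Let $F$ be the $L^2$-closure of the smooth $dd^c$-exact $(p,q)$-forms. By Stokes' formula, $\|v\|^2\leq C_2\|Lv\|^2$ on $F$. So $L(F)$ is closed in $L^2$.

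Let $f$ be a smooth closed form in a primitive class. By the $dd^c$-lemma, $Lf=dd^cg$ with $g$ smooth. Let $\psi$ be an $L^2$ form of type $(p-1,q-1)$ such that $\int_XLv\wedge\bar\psi=0$ for all $v\in F$. Then $L\,dd^c\psi=0$, so $dd^c\psi$ is a smooth exact section of $\mathcal P$. By Stokes' formula and positivity, it vanishes. Hence $\int_XLf\wedge\bar\psi=0$. This shows that $Lf=Lv$ for some $v\in F$. The form $f-v$ is closed, cohomologous to $f$ and killed by $L$, hence smooth, as required.

Finally, a class killed by $\Omega$ is primitive and $Q$-isotropic, hence zero. As $h^{p,q}=h^{n-q,n-p}$, HL follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm B}]
Choose representatives as in the statement. By Theorem \ref{thrm linear}, at every point the forms
\[
\widehat\Omega,\qquad\widehat\Omega\wedge\widehat\eta^{\,2},\qquad\widehat\Omega\wedge\widehat\eta^{\,2}\wedge\omega^2
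\]
are standard in bidegrees $(p,q)$, $(p-1,q-1)$ and $(p-2,q-2)$. Here the additional K\"ahler factors are counted among the $\eta_i$. In the situation of the last sentence of the theorem, the two copies of $\widehat\eta$ are counted among the $\alpha_j$ instead.

Lemma \ref{lem global} gives the first and third conclusions. Applied to $\widehat\Omega\wedge\widehat\eta^{\,2}$ and $\omega$, it shows that
\[
\Omega\cdot\eta^2:H^{p-1,q-1}(X,\C)\to H^{n-q+1,n-p+1}(X,\C)
\]
is an isomorphism. So for each $\Phi\in H^{p,q}(X,\C)$ there is a unique $\Psi$ with $\Phi-\eta\cdot\Psi\in P^{p,q}$. Orthogonality holds by the definition of $P^{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm A}]
Take $e=n-m$ and $r=m-2$. Theorem \ref{thrm B} with $s=2$ and $p=q=0$ shows that $\Omega\cdot\eta^2>0$ for every K\"ahler class $\eta$. With $s=0$ and $p=q=1$, it then shows that $\Omega\cdot\beta\cdot\overline\gamma$ has signature $(1,h^{1,1}-1)$. Such a form is nondegenerate, and it is negative definite on the orthogonal complement of any positive vector.
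\end{proof}

\subsection{Optimality}
Let $\ind(\Omega;S,j)$ be the negative index of the form \eqref{eq block}, and let $\nu(|S|,j)$ be its value when $\Omega$ is a power of $\omega$. Suppose that Theorem \ref{thrm linear} applies to a product $\Omega$ of diagonal forms on $\C^S$ in bidegree $(j,j)$. Moving all factors linearly to $\omega$ then shows that $\ind(\Omega;S,j)=\nu(|S|,j)$.

\begin{lem}\label{lem limit}
Let $S=S'\sqcup\{a\}$ and $j,k\geq1$. Let $\beta\in A_1(S)$ and $\Theta\in A_{|S|-2j-k}(S)$. For all large $t$,
\[
\ind\bigl(\Theta(\beta+tx_a)^k;S,j\bigr)\geq\ind(\Theta\beta^{k-1};S',j)+\ind(\Theta\beta^{k+1};S',j-1),
\]
with equality if the two forms on the right are nondegenerate. In particular,
\[
\nu(N,j)=\nu(N-1,j)+\nu(N-1,j-1)\qquad\text{for }N>2j.
\]
\end{lem}

\begin{proof}
Write $\Phi=t^{-1/2}\phi+t^{1/2}x_au$ with $\phi\in A_j(S')$ and $u\in A_{j-1}(S')$. As $t\to\infty$, the quadratic form $(-1)^j\int_S\Theta(\beta+tx_a)^k\Phi^2$ in $(\phi,u)$ tends to
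\[
k(-1)^j\int_{S'}\Theta\beta^{k-1}\Bigl(\phi+\frac{\beta u}k\Bigr)^2+\frac{(-1)^{j-1}}k\int_{S'}\Theta\beta^{k+1}u^2 .
\]
The negative index is lower semicontinuous, and it is locally constant at nondegenerate forms. For the last assertion, take $\Theta=1$ and $\beta=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm C}]
Identify classes with constant forms. Since the cones are convex, averaging over translations shows that a class lies in one of them if and only if its constant representative does.

(1) If $\alpha\in\bC^e_{r+l}$, then $\alpha+\gamma\in\cC^e_{r+l}$ and Theorem \ref{thrm B} applies. Conversely, assume HL for all $\gamma,\eta$. Diagonalize $\alpha$, and let $\mathcal U$ be the set of forms $\alpha+\gamma$ with $\gamma$ diagonal and K\"ahler. Let $P(r',s',j')$ be the statement that
\[
\ind(\omega^e\beta^{r'}\eta^{s'};S,j')\leq\nu(|S|,j')
\]
for all $\beta\in\mathcal U$, all diagonal K\"ahler forms $\eta$, and all $S$ with $|S|=e+r'+s'+2j'$. The set $\mathcal U$ is convex and contains large multiples of $\omega$. So Lemma \ref{lem blocks} shows that $P(r,s,j)$ holds for $0\leq j\leq l$.

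We prove that $\alpha\in\bC^e_{r+j}$ by induction on $j\leq l$. Let $Y\subset S$ with $|Y|=e+r$ and $|S|=e+r+s$. Letting $\eta$ tend to $\sum_{a\in S\setminus Y}x_a$ in $P(r,s,0)$, we get $\sigma_r(\mu)\geq0$ for all $\mu\in\lambda_Y+\R_{\geq0}^Y$. Sending $r-i$ entries of $\mu$ to $+\infty$ shows that $\sigma_i(\lambda_{Y'})\geq0$ for every $Y'\subset Y$ with $|Y'|=e+i$. Thus $\alpha\in\bC^e_r$.

Now let $1\leq j\leq l$ and $\alpha\in\bC^e_{r+j-1}$, so that $\mathcal U\subset\cC^e_{r+j-1}$. We apply Lemma \ref{lem limit} in two ways.
\begin{itemize}
\item Let $1\leq s'\leq s$. By Theorem \ref{thrm linear}, $\omega^e\beta^r\eta^{s'+1}$ has index $\nu(|S'|,j-1)$ on $A_{j-1}(S')$. Adding $tx_a$ to $\eta$ therefore shows that $P(r,s',j)$ implies $P(r,s'-1,j)$.
\item Let $0\leq i<j$. By Theorem \ref{thrm linear}, $\omega^e\beta^{r+i-1}$ has index $\nu(|S'|,j-i)$ on $A_{j-i}(S')$. Adding $tx_a$ to $\beta$ therefore shows that $P(r+i,0,j-i)$ implies $P(r+i+1,0,j-i-1)$.
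\end{itemize}
Starting from $P(r,s,j)$, we arrive at $P(r+j,0,0)$. As $\nu(N,0)=0$, this says that $\omega^e\beta^{r+j}\geq0$ for all $\beta\in\mathcal U$. Hence $\alpha\in\bC^e_{r+j}$.

(2) The cone $\cC^e_{r,l}$ has the stated properties, by Lemma \ref{lem cones} and Theorem \ref{thrm B}. Let $\alpha$ belong to any cone with these properties. That cone contains $\alpha+\gamma$ for every K\"ahler class $\gamma$, so $\alpha\in\bC^e_{r+l}$ by (1). HL for $\alpha$ itself and Lemma \ref{lem blocks} with $j=0$ then give $\omega^e\alpha^r>0$. So on each $W$ of dimension $e+r$, the form $\alpha$ lies in the closure of $\Gamma_r(W)$ but not on its boundary. By Lemma \ref{lem cones}, $\alpha\in\cC^e_r$.

(3) Let $r'$ be the number of $\alpha_j$ that are not semipositive. By Lemma \ref{lem dichotomy}, these lie in $\cC^e_{r+l-1}\cap\bC^e_{r+l}\subset\cC^e_{r',l}$. If the rank condition holds, we count the other $\alpha_j$ among the $\eta_i$ and apply Theorem \ref{thrm B}.

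Conversely, suppose that $k$ semipositive factors have a sum of rank at most $\rho=k+p+q-1$. Then they are pulled back from a quotient $V$ of $\C^n$ of dimension $\rho$. Their product maps $\Lambda^{p,q}(V)$, of dimension $\binom\rho p\binom\rho q$, into $\Lambda^{p+k,q+k}(V)$, which has the smaller dimension $\binom\rho{q-1}\binom\rho{p-1}$. So it has a kernel, and HL fails.
\end{proof}

\subsection{Log-concavity}
\begin{proof}[Proof of Corollary \ref{cor D}]
By Theorem \ref{thrm A}, the quadratic form defined by $\omega^{n-m}\cdot\alpha^{k-1}\cdot\beta^{m-k-1}$ on $H^{1,1}(X,\R)$ has signature $(1,h^{1,1}-1)$. The Gram determinant of $\alpha,\beta$ is $a_{k-1}a_{k+1}-a_k^2$. A plane containing a positive vector has signature $(1,1)$, so this determinant is negative unless $\alpha,\beta$ are linearly dependent.
\end{proof}

\begin{rmk}
The sign assumption is needed. For $n=4$ and $m=2$, the diagonal forms with eigenvalues $(1,1,1,-2)$ and $(1,1,-2,1)$ satisfy \eqref{eq hyp}, and $a_0=a_2=-2a_1<0$.
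\end{rmk}

\subsection{Miscellaneous}
Two strengthenings of Theorem \ref{thrm A} suggest themselves. Both are false.

\subsubsection{Several reference metrics}
For $m$-positive classes, one may replace $\omega^{n-m}$ by a more general product, both in the hypothesis and in $\Omega$ \cite{Zha20,Li26}. Under the weaker hypothesis \eqref{eq hyp} this is no longer possible, by an example of Li on $\C^5$; see \cite[\S1.3]{Li26}.

\subsubsection{A cohomological hypothesis}
There is a numerical criterion for $m$-positivity \cite{FLZZ26}. One might therefore hope that in Theorem \ref{thrm A} it is enough for each \emph{class} $\omega^{n-m}\cdot\alpha_j^k$, $1\leq k\leq m-1$, to contain a positive form. The following example, with $n=6$ and $m=3$, rules this out.

\begin{exmple}
Let $X$ be the manifold of complete flags in $\C^4$, with Schubert divisor classes $h_1,h_2,h_3$, and put
\[
\omega=h_1+4h_2+h_3,\qquad\alpha=h_1-h_2+h_3,\qquad\beta=h_1-h_3 .
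\]
By the Borel-Weil theorem and Weyl's dimension formula, $(\sum y_ih_i)^6$ is a positive constant times the product of the entries of
\[
\Bigl(y_1,\ y_3,\ \frac{y_2}4,\ \frac{y_1+y_2}5,\ \frac{y_2+y_3}5,\ \frac{y_1+y_2+y_3}6\Bigr).
\]
So intersection numbers can be computed with the diagonal forms on $\C^6$ having these eigenvalues. The class $\omega$ becomes $(1,\dots,1)$, and $\alpha$ becomes $\lambda=(1,1,-\frac14,0,0,\frac16)$. For classes with eigenvalue vectors $v,w$, up to positive factors,
\begin{align*}
\omega^3\cdot\alpha\cdot v\cdot w&=\sum_{i\neq k}\bigl(\tfrac{23}{12}-\lambda_i-\lambda_k\bigr)v_iw_k,\\
\omega^3\cdot\alpha^2\cdot v&=-\tfrac18(v_1+v_2)+\tfrac43v_3+\tfrac{19}{24}(v_4+v_5)+\tfrac12v_6 .
\end{align*}
The second expression equals $\frac7{60}$ on $h_1$ and on $h_3$, and it is positive on $h_2$. In the first, all coefficients are positive except that of $\{i,k\}=\{1,2\}$, which is $-\frac1{12}$. So the first expression is positive on $h_1^2,h_2^2,h_3^2$, and on $h_1h_3$ it is at least $-\frac1{12}+\frac{11}{60}>0$.

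The Schubert classes of codimension two are $h_1^2$, $h_3^2$, $h_1h_3$ and the two summands of $h_2^2$. The last two are exchanged by the duality of flags, which fixes $\omega$ and $\alpha$. Hence $\omega^3\cdot\alpha$ and $\omega^3\cdot\alpha^2$ have positive coefficients in the Schubert basis. They remain effective after subtracting a small multiple of a power of $\omega$. Averaging effective cycles over $U(4)$ shows that both classes contain smooth positive forms.

Nevertheless the Hodge index inequality fails. We have $\omega^4\cdot\alpha\cdot\beta=0$ by symmetry, while the first expression takes on $\beta^2$ the value $\frac16-\frac{23}{150}=\frac1{75}>0$.
\end{exmple}

\end{document}
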